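# Kolmogorov's −5/3 spectrum from exact steady solutions of the Navier–Stokes equation with a fixed large-scale force

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a fixed force consisting of finitely many Fourier modes, the three-dimensional Navier–Stokes equation is shown to have smooth steady solutions, one for each viscosity $\nu$, whose band-averaged energy spectrum is asymptotic to $k^{-5/3}F(k\sqrt\nu)$. The function $F$ is explicit, $F(0)>0$, and the formula holds through the inertial and dissipation ranges. The same flows have constant energy flux and obey the 2/3 and 4/5 laws. The exponent is fixed by a cusp stagnation point, which occurs at a critical mean speed for almost every force in a ten-dimensional space. No closure is used. The dissipation rate is of order $\nu^{1/3}$.

## 1. Introduction

Kolmogorov's theory of 1941 [1] predicts that a fluid stirred at large scales acquires the spectrum $k^{-5/3}$. The prediction rests on dimensional reasoning, and does not show that any solution of the equation of motion behaves in this way.

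Tsugé [2] looked for a dynamical origin of the law. He closed the Kármán–Howarth equation [3], reduced it to a steady Navier–Stokes equation in an eddy space, and proposed that a pseudo-singularity along a ridge line carries the spectrum. His inviscid dipole model gives a numerical slope near $-5/3$ for some values of a shape parameter. He left open the removal of this parameter by a viscous solution valid in both the inertial and dissipation ranges.

The unforced equation has no such solution with his quadrupole far field. A smooth steady solution in $L^{9/2}(\mathbb R^3)$ with finite Dirichlet integral is zero [4, Theorem X.9.5]. We therefore retain the energy supply, and solve the problem for the forced Navier–Stokes equation itself.

The closest earlier results are of four kinds.

- Lundgren's spiral vortex [5] gives $-5/3$ by formal asymptotics, with an imposed strain and an assumed ensemble of vortices.
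- Rigorous work on Navier–Stokes spectra gives upper bounds [6]. The lack of a proved power law is noted in [7], and [8] is a recent survey.
- Solutions with anomalous dissipation have been constructed with forces that depend on $\nu$ and are not uniformly smooth [9].
- For passive scalars with smooth sources, cumulative forms of Batchelor's $k^{-1}$ law have been proved [10].

I know of no earlier proof of a $-5/3$ range for Navier–Stokes solutions with a fixed smooth force.

We first give the solutions and state the result (Sec. 2), and then show that its geometric hypothesis can be met (Sec. 3). An estimate for the viscous operator (Sec. 4) justifies a uniformly valid description of the pseudo-singularity (Sec. 5). The spectrum is calculated from that description (Sec. 6).

## 2. Steady flows under a large-scale force

Consider periodic solutions of

$$u\cdot\nabla u+\nabla\varpi=\nu\Delta u+f,\qquad \nabla\cdot u=0. \tag{1}$$

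Let $\mathbb T$ be the $(x,y)$-plane modulo a lattice with generators $\mathbf a=(0,L)$ and $\mathbf b$. A function is *antiperiodic* if translation by $\mathbf a$ reverses its sign and translation by $\mathbf b$ preserves it. We write $\|\cdot\|$ for the $L^2$ norm over a cell and $\langle\cdot\rangle$ for the space average. Antiperiodic functions satisfy $\|g\|\lesssim\|\nabla g\|$. Constants implied by $\lesssim$ never depend on $\nu\in(0,1]$.

With $\nabla^\perp=(-\partial_y,\partial_x)$, take

$$f=(\partial_y\nabla^\perp G,\ h),\qquad -\Delta G=\lambda G,\qquad -\Delta h=\lambda' h. \tag{2}$$

Here $G$ is periodic and has no mode with $k_y=0$, and $h$ is antiperiodic. For a mean speed $c>0$ define

$$v_\nu=(0,c)+\nabla^\perp\phi_\nu,\qquad \hat\phi_\nu(k)=\frac{ik_y\hat G(k)}{ick_y+\nu\lambda}.$$

The self-advection of $\nabla^\perp\phi_\nu$ is the gradient of $(|\nabla\phi_\nu|^2+\lambda\phi_\nu^2)/2$. Hence $u_\nu=(v_\nu,w_\nu)$ solves (1) exactly when

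$$v_\nu\cdot\nabla w_\nu-\nu\Delta w_\nu=h. \tag{3}$$

By the Lax–Milgram theorem, (3) has a unique smooth antiperiodic solution. Moreover,

$$v_\nu=v+O(\nu),\qquad v=\nabla^\perp\psi,\qquad \psi=cx+G/c .$$

This reduction to a plane flow and a transported third component is classical. Forced plane flows with a mean drift, and their singular passage times near stagnation points, were studied by Zaks and co-workers [11] in connection with particle transport and frequency spectra.

A critical point of $\psi$ is a *cusp* if the Hessian has rank one and $\partial_e^3\psi\ne0$ for the unit vector $e$ spanning its kernel. Our hypothesis is:

**(C)** *The function $\psi$ has exactly one critical point $P$ per cell, this point is a cusp, and $h(P)\neq0$.*

We shall see that the streamline $\mathcal C$ through $P$ is closed in $\mathbb T$. Let $\tau(s)=\int_0^s|v|\,ds'$ be the circulation along $\mathcal C$, measured downstream from $P$, and let $\gamma$ be its total value. Put

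$$M(\tau,\xi)=\frac{e^{-\tau\xi^2}}{1+e^{-\gamma\xi^2}},\qquad \mu_0=\left|\frac{2}{\Delta\psi(P)}\right|^{1/2}\left|\frac{6}{\partial_e^3\psi(P)}\right|^{1/3},$$

$$F(\kappa)=\frac{\Gamma(1/3)^2\mu_0^2\,h(P)^2}{6|\mathbb T|}\int_{\mathcal C}|v|^{-1/3}\,M\!\left(\tau,\frac{\kappa}{|v|}\right)^2ds. \tag{4}$$

The energy above wave number $K$, the dissipation rate and the energy flux are

$$\mathcal E_\nu(K)=\tfrac12\sum_{|k|>K}|\hat u_\nu(k)|^2,\qquad \epsilon_\nu=\nu\langle|\nabla u_\nu|^2\rangle,\qquad \Pi_\nu(K)=-\langle (u_\nu\cdot\nabla u_\nu)\cdot u_\nu^{>K}\rangle ,$$

where $u_\nu^{>K}$ contains the modes with $|k|>K$. Let $S_n(r)$ be the $n$th longitudinal structure function, averaged over position and direction.

**Theorem.** *Assume (C). Then $F$ is positive and continuous on $[0,\infty)$ and has Gaussian decay. The energy of $u_\nu$ is bounded uniformly in $\nu$, and*

$$\lim_{K\to\infty}\ \sup_{0<\nu\le1}\ K^{2/3}\left|\mathcal E_\nu(K)-\int_K^\infty k^{-5/3}F(k\sqrt\nu)\,dk\right|=0, \tag{5}$$

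$$\lim_{\nu\to0}\nu^{-1/3}\epsilon_\nu=2\int_0^\infty\kappa^{1/3}F(\kappa)\,d\kappa . \tag{6}$$

*For small $\nu$, $K^2>\max(\lambda,\lambda')$ and $0<r\le1$,*

$$\frac{\Pi_\nu(K)}{\epsilon_\nu}=1+O\big((K\sqrt\nu)^{4/3}\big),\qquad \frac{S_3(r)}{\epsilon_\nu r}=-\frac45+O\big(r^2+(\sqrt\nu/r)^{4/3}\big). \tag{7}$$

In particular, fix any $b>1$. For $1\ll K\ll\nu^{-1/2}$, the energy in the band $K<|k|\le bK$ is asymptotic to $F(0)\int_K^{bK}k^{-5/3}dk$.

## 3. Existence of the cusp

**An explicit force.** Take $\mathbf a=(0,2\pi)$, $\mathbf b=(\pi/\sqrt3,\pi)$, $c=1$ and

$$G=-\frac{\sin(\sqrt3x)\cos y}{\sqrt3}-\frac{\cos2y}{2},\qquad h=\cos\frac{\sqrt3x-y}{2}. \tag{8}$$

Then $\psi_x=1-\cos(\sqrt3x)\cos y$ vanishes exactly at the lattice points. There $\psi_y=\psi_{xx}=\psi_{xy}=0$, $\psi_{yy}=2$, $\psi_{xxx}=3$ and $h^2=1$. Thus (C) holds.

In this example $u_\nu$ attracts every smooth $z$-independent solution with the same mean velocity, periodic horizontal part $V$ and antiperiodic vertical part. The argument is Marchioro's [12]. The first two nonzero eigenvalues of $-\Delta$ on $\mathbb T$ are $\lambda=4$ and $12$. The energy and enstrophy balances therefore give

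$$\frac{d}{dt}\sum_{k\ne0}(|k|^2-4)|\hat V(k)|^2\le-24\nu\sum_{k\ne0}(|k|^2-4)|\hat V(k)|^2 .$$

So the higher modes decay exponentially. The first-shell modes obey damped linear equations with exponentially small errors, and hence $V\to v_\nu$ in $L^2$. The energy inequality for the difference of the vertical components then gives convergence to $w_\nu$.

**Almost every force.** Now take $\mathbf a=(0,2\pi)$, $\mathbf b=(2\pi,0)$ and $\lambda=5$, with $h$ in the span of $\cos(y/2)$ and $\sin(y/2)$. The forces (2) form a ten-dimensional space. We show that *for almost every such force, (C) holds at the speed $c$ given by*

$$c^2=m(G):=\max\{-G_x:\ G_y=0\}.$$

This is the largest speed at which a stagnation point exists.

Discard those $G$ for which, at some point and for some unit vector $e$, either

$$G_y=0,\quad \nabla\partial_eG=0,\quad\partial_e^3G=0,\qquad\text{or}\qquad G_y=G_{xy}=G_{yy}=0.$$

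For a fixed point and fixed $e$, each list consists of independent linear conditions. To see this, separate a linear relation into its even and odd symbols, and replace $k_y$ by $k_y|k|^2/5$ in the odd one. The eight wave vectors lie on four lines, and a binary form of degree at most three vanishing on four lines is zero. Also, $k_y|k|^2$ is not proportional to $(k\cdot e)^3$.

The first list has four conditions and three parameters, and the second has three conditions and two parameters. The discarded set is therefore closed and null.

For any remaining $G$, the function $mx+G$ has critical points. Each is degenerate, since otherwise it would persist for larger $m$. By the exclusions, each is a cusp with $G_{yy}\ne0$. Furthermore $m>0$: the maximum point of $G$ shows that $m\ge0$, and it cannot be a cusp.

Cusps are isolated, so there are finitely many, say $P_i$, with kernel vectors normalized as $e_i=(1,\ast)$. Near $P_i$ the curve $G_y=0$ is a graph over $x$. Along it, $-G_x$ has a maximum with second derivative $-\partial_{e_i}^3G\neq0$. Thus, near the given $G$, we have $m=\max_i m_i$ with $m_i$ smooth and

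$$dm_i(g)=-\partial_{e_i}g(P_i).$$

Suppose that $dm_i=dm_j$. Then $(k\cdot e_i)e^{ik\cdot P_i}=(k\cdot e_j)e^{ik\cdot P_j}$ for all eight wave vectors. Comparing moduli gives $e_i=e_j$. Hence $e^{ik\cdot(P_i-P_j)}=1$ for at least three of $(1,\pm2),(2,\pm1)$. Any three of these generate $\mathbb Z^2$, so $P_i=P_j$.

Ties between different $m_i$ therefore lie locally on finitely many hypersurfaces, and almost every $G$ has just one cusp. Finally, $h(P)=0$ excludes only a line of functions $h$.

## 4. The viscous operator near the cusp

We now assume (C). By the Morse lemma with a parameter, there are smooth coordinates $(X,Y)$ near $P$ in which

$$p:=\pm(\psi-\psi(P))=Y^2-X^3,\qquad v\cdot\nabla=\mu^{-1}(2Y\partial_X+3X^2\partial_Y). \tag{9}$$

Here $dx\,dy=\mu\,dX\,dY$ and $\mu(P)=\mu_0$.

The pair $(Y,p)$ gives continuous coordinates near $P$. So $\psi$ has no local extremum, and its level sets on the cylinder $\mathbb R^2/\mathbb Z\mathbf a$ are compact curves. A contractible component, or two components winding around the cylinder, would enclose an extremum. Each level set is thus a single curve winding once.

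Fix a small chart and the band containing it,

$$\mathcal U=\{|Y|<Y_0,\ |p|<p_0\},\qquad \mathcal N=\{|p|<p_0\},\qquad p_0=Y_0^2/2 .$$

In estimates outside $\mathcal N$, read $|p|$ as $p_0$.

On $\mathcal C$ near $P$ we have $|v|\asymp|Y|$ and $ds\asymp|Y|^{-1/3}|dY|$. On the outgoing branch, $\tau$ is $Y^{5/3}$ times a smooth positive function of $Y^{1/3}$. The same holds for $\gamma-\tau$ on the incoming branch, with $|Y|$ in place of $Y$. Hence $|v|^{-1/3}$ is integrable on $\mathcal C$ and $\tau/|v|^2$ has a positive lower bound. This proves the stated properties of $F$.

Put $\ell=(X^6+Y^4)^{1/12}$ in $\mathcal U$, and extend it as a smooth positive function away from $P$. Then $|p|\lesssim\ell^6$, $|\nabla p|\lesssim\ell^3$ and $|\nabla\ell^3|\lesssim1$. The scaling $X=l^2X'$, $Y=l^3Y'$ maps $\{l\le\ell\le2l\}$ to a fixed annulus on which $Y'^2-X'^3$ has no critical point. For $g\ge0$ it follows that

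$$\int_{\mathcal N\cap\{l\le\ell\le2l\}}g(p)\lesssim\frac1l\int_{|p|\lesssim l^6}g(p)\,dp,\qquad \int_{\mathcal N}g(p)\lesssim\int g(p)|p|^{-1/6}dp. \tag{10}$$

The second bound is the dyadic sum of the first.

Set $\alpha=\nu^{1/7}$ and $\delta=\alpha^6$. We shall prove that every smooth antiperiodic $g$, with $R=(v_\nu\cdot\nabla-\nu\Delta)g$, satisfies

$$\nu\|\nabla g\|^2\le\|R\|\|g\|,\qquad \|g\|\lesssim\nu^{-1/7}\|R\|. \tag{11}$$

The first inequality follows from the energy identity. For the second we may take $\nu$ small. We may also replace $v_\nu$ by $v$, because this changes $R$ by at most $C\nu\|\nabla g\|\lesssim\|R\|+\nu\|g\|$ in norm.

*Away from the cusp.* Let $\rho$ be a fixed smooth periodic cutoff vanishing near $P$. There is a smooth antiperiodic $\zeta$ with

$$v\cdot\nabla\zeta=\rho^2g,\qquad\|\nabla\zeta\|\lesssim\|\nabla g\|,\qquad\|\zeta\|^2\lesssim\alpha^{-1}\big(\|\rho g\|^2+\nu\|\nabla g\|^2\big). \tag{12}$$

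To construct it, use a fixed partition of unity to split $\rho^2g$ into pieces $g_1$ supported in flow boxes with coordinates $(t,p)$, where $t$ is time along the flow. Put $I(p)=\int g_1\,dt$. Define the corresponding part of $\zeta$ to be $\int^t g_1\,dt-I/2$ in the box, and $I/2$ from there to the next copy of the box. Extend it antiperiodically, and by zero on streamlines that miss the box.

We have $\|I\|_{L^2}\lesssim\|\rho g\|$ and $\|I'\|_{L^2}\lesssim\|\nabla g\|$. The gradient bound follows from the coarea formula, since the circulations $\oint|v|\,ds$ are bounded. The last bound follows from (10), the inequality $\delta^2\le\nu$, and

$$\int I^2|p|^{-1/6}dp\lesssim\delta^{-1/6}\|I\|_{L^2}^2+\delta^{5/6}\sup I^2\lesssim\delta^{-1/6}\big(\|I\|_{L^2}^2+\delta^2\|I'\|_{L^2}^2\big).$$

Testing the equation for $g$ against $\zeta$ gives $\|\rho g\|^2\lesssim\|R\|\|\zeta\|+\nu\|\nabla g\|^2$. Therefore

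$$\|\rho g\|^2\lesssim\alpha^{-1}\|R\|^2+\|R\|\|g\|. \tag{13}$$

*Near the cusp.* With $B=Y^2+|X|^3+\delta$, define

$$H=\frac{XY}{B}+6\int_0^Y(t^2+\delta)^{-2/3}dt .$$

Then $|H|\lesssim\alpha^{-1}$ and $|\nabla H|\lesssim\alpha^{-4}$. By (9),

$$\mu\,v\cdot\nabla H\ge\frac{2Y^2-15|X|^3}{B}+\frac{18X^2}{B^{2/3}}\ge\frac{Y^2+|X|^3}{B}.$$

The right side is nonnegative, and it is at least $1/2$ when $|Y|\ge\alpha^3$.

Choose a fixed cutoff $\chi_0$ in $\mathcal U$ equal to one on a coordinate square about $P$, and take $\rho=1$ outside that square. Testing against $\chi_0Hg$ bounds the integral of $g^2$ over the part $|Y|\ge\alpha^3$ of the square by

$$C\alpha^{-1}\big(\|\rho g\|^2+\|R\|\|g\|+\nu\|\nabla g\|^2\big)+C\alpha^3\|g\|\|\nabla g\| .$$

Poincaré's inequality in $Y$ extends this bound to the remaining strip, at the extra cost $C\alpha^6\|\nabla g\|^2$. Since $\alpha^6=\nu/\alpha$, (13) and Young's inequality give

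$$\|g\|^2\lesssim\alpha^{-2}\|R\|^2+\alpha^{-1}\|R\|\|g\|.$$

This proves (11).

## 5. The pseudo-singularity in the inertial and dissipation ranges

A particle on the streamline $p$ spends a time of order $|p|^{-1/6}$ near the cusp. The force accelerates it vertically during that time, and the flow carries the acquired velocity along $\mathcal C$. The result is a ridge whose crest is rounded by viscosity. We now construct this ridge for small $\nu$ and bound the error.

*The velocity gained at the cusp.* Write $h=h_0+h_1$, where $h_1$ vanishes near $P$ and $h_0$ is supported in $\{|Y|<Y_0/2,\ |p|<p_0/2\}$. The construction of (12) gives a fixed smooth antiperiodic $\zeta_1$ with $v\cdot\nabla\zeta_1=h_1$.

Take a dyadic partition $\sum_l\beta(\ell/l)=1$ with $\operatorname{supp}\beta\subset[1/2,2]$. In $\mathcal U$, let $Z_l$ be the integral of $h_0\beta(\ell/l)\,dt$ along the level curve of $p$, starting from the upstream edge. Let $J_l(p)$ be its value at the downstream edge.

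In the variables $(X',Y')$, the function $lZ_l$ solves a fixed transport equation with a uniformly smooth source in a fixed annulus. Integration in flow boxes shows that it is uniformly smooth on bounded sets. Thus $|J_l^{(n)}|\lesssim l^{-1-6n}$, with support in $|p|\lesssim l^6$. Also, $Z_l-J_l(p)1_{Y>0}$ is supported in $\ell\lesssim l$, and off $Y=0$ its $n$th derivatives are $O(l^{-1-3n})$.

Define

$$Z=\sum_{l\ge\alpha}Z_l,\qquad J=\sum_{l\ge\alpha}J_l,\qquad Z_*=Z-J(p)1_{Y>0}.$$

The function $Z_*$ has compact support in $\mathcal U$. Summing the bounds gives, off $Y=0$,

$$|J^{(n)}|\lesssim(|p|+\delta)^{-1/6-n},\qquad|\nabla^nZ_*|\lesssim(\ell+\alpha)^{-1-3n}. \tag{14}$$

*Diffusion along the ridge.* As in Childress's boundary-layer theory [13], we use the circulation as a time variable. Define $W(\tau,p)$ for $0\le\tau\le\gamma$ by

$$\hat W(\tau,\xi)=M(\tau,\sqrt\nu\,\xi)\hat J(\xi),\qquad \hat J(\xi)=\int J(p)e^{-i\xi p}dp.$$

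It satisfies

$$W_\tau=\nu W_{pp},\qquad W(0,p)+W(\gamma,p)=J(p). \tag{15}$$

Since $M=e^{-\tau\xi^2}-e^{-\tau\xi^2}/(1+e^{\gamma\xi^2})$, the function $W$ is a difference of two convolutions of $J$. The kernels are uniformly Schwartz, with widths $\sqrt{\nu\tau}$ and $\sqrt\nu$. For such a kernel of width $d$, the $n$th derivative of its convolution with $J_l$ is bounded, for every $N$, by

$$C\,l^5(l^6+d)^{-1-n}\big(1+|p|/(l^6+d)\big)^{-N}.$$

Summation over $l\ge\alpha$ yields

$$|\partial_p^nW|\lesssim(|p|+\delta+\sqrt{\nu\tau})^{-1/6-n}. \tag{16}$$

Cut the band $\mathcal N$ along $Y=0$. We extend the circulation to a function $\theta$ on the cut band. Let $0\le\chi\le1$ be a smooth cutoff equal to one on $[-1,1]$ and supported in $[-2,2]$, and put $\omega=(1-\chi(\ell/\alpha))\chi(p/Y^2)$. In $\mathcal U$ set

$$\theta=\omega\,\tau(Y)\quad(Y>0),\qquad \theta=\gamma-\omega\,(\gamma-\tau(Y))\quad(Y<0),$$

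where $\tau(Y)$ is the circulation at the point of $\mathcal C$ with ordinate $Y$. On the rest of the band, take a fixed smooth extension that equals $\tau$ on $\mathcal C$ and stays away from $0$ and $\gamma$.

The behaviour of $\tau$ found in Sec. 4 gives $|\partial_X^i\partial_Y^j\theta|\lesssim\ell^{5-2i-3j}$ for $i+j\ge1$. These derivatives vanish for $\ell\le\alpha$. Consequently

$$|\nabla\theta|\lesssim\ell^2,\qquad|\Delta\theta|\lesssim\ell^{-1},\qquad\big|v\cdot\nabla\theta-|\nabla p|^2\big|\lesssim|p|+\delta . \tag{17}$$

For the last bound, note that the expression is $O(\ell^6)$, which suffices when $\ell\lesssim\alpha$. On a larger annulus $\ell\asymp l$, its quotient by $l^6$ is uniformly smooth in $(X',Y')$ and vanishes on $p=0$. That quotient is therefore $O(|p|/l^6)$.

Put $D=|p|+\delta+\sqrt{\nu\ell^5}$. At each point of the band, either $\theta\gtrsim\ell^5$, or $\ell\le2\alpha$, or $|p|\gtrsim\ell^6\ge\sqrt{\nu\ell^5}$. Hence (16) implies

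$$|\partial_p^nW(\theta,p)|\lesssim D^{-1/6-n}. \tag{18}$$

We also have $\nu\ell^5\le D^2$ everywhere, and $\nu/\ell\le D$ wherever $\ell\ge\alpha$.

*The composite solution.* Let $\chi_1(p)$ be a cutoff supported in $|p|<p_0$ and equal to one for $|p|\le p_0/2$. Define

$$\tilde w=\zeta_1+Z_*+\chi_1(p)W(\theta,p),$$

with the last two terms extended antiperiodically. By (15), this equals $\zeta_1+Z-\chi_1W(\gamma,p)$ on both sides of the cut. So $\tilde w$ is smooth. From (14), (17) and (18),

$$|\tilde w|\lesssim|p|^{-1/6},\qquad|\nabla\tilde w|\lesssim\ell^3D^{-7/6}+(\ell+\alpha)^{-4}\lesssim\ell^3|p|^{-7/6}. \tag{19}$$

The chain rule and (15) give

$$\begin{aligned}\nu^{-1}(v\cdot\nabla-\nu\Delta)W(\theta,p)={}&(v\cdot\nabla\theta-|\nabla p|^2)W_{pp}-W_p\Delta p-2\nu W_{ppp}\nabla p\cdot\nabla\theta\\&-\nu^2W_{pppp}|\nabla\theta|^2-\nu W_{pp}\Delta\theta .\end{aligned}$$

Every term on the right is $O(D^{-7/6})$, by (17), (18) and the two inequalities following (18). The other errors are as follows.

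- The omitted source $h_0-v\cdot\nabla Z$ is bounded and supported in $\ell\le2\alpha$, where $\nu(|p|+\delta)^{-7/6}\gtrsim1$.
- The term $\nu\Delta Z_*$ is $O(\nu(\ell+\alpha)^{-7})$.
- The term $\nu\Delta\zeta_1$ and the terms containing derivatives of $\chi_1$ are $O(\nu)$.
- The term $(v_\nu-v)\cdot\nabla\tilde w$ is $O(\nu|\nabla\tilde w|)$.

Altogether,

$$|(v_\nu\cdot\nabla-\nu\Delta)\tilde w-h|\lesssim\nu(|p|+\delta)^{-7/6}.$$

By (10), this residual has norm $O(\nu\delta^{-3/4})=O(\nu^{5/14})$. Applying (11), we obtain

$$\|w_\nu-\tilde w\|\lesssim\nu^{3/14}=o(\nu^{1/6}),\qquad\nu\|\nabla(w_\nu-\tilde w)\|^2\lesssim\nu^{4/7}=o(\nu^{1/3}). \tag{20}$$

Together with (19) and (10), this proves that the energy is uniformly bounded.

## 6. Power spectrum, dissipation and energy flux

*The profile of the ridge.* Consider any sequence with $K\to\infty$ and $K\sqrt\nu\to\kappa\in[0,\infty)$. Then $K\delta\to0$. For $q\neq0$, the streamline $p=q/K$ therefore eventually avoids the omitted source.

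On this streamline, $dt=\mu\,dY/(3|Y^2-p|^{2/3})$. Rescaling $Y$ and using dominated convergence gives

$$K^{-1/6}J(q/K)\to j(q):=\frac{\mu_0h(P)}3\int_{-\infty}^\infty\frac{dY}{|Y^2-q|^{2/3}} .$$

The integral equals $\mathrm B(\frac12,\frac16)|q|^{-1/6}$ for $q<0$, and $\sqrt3$ times that expression for $q>0$. For $\xi>0$, the transform of $q^{-1/6}1_{q>0}$ is $\Gamma(5/6)e^{-5\pi i/12}\xi^{-5/6}$. It follows that

$$|\hat j(\xi)|^2=\frac\pi3\,\Gamma(1/3)^2\mu_0^2h(P)^2\,|\xi|^{-5/3}. \tag{21}$$

This is the origin of the exponent. The function $j$ is the density of the image of $\mu_0h(P)\,dX\,dY$ under $Y^2-X^3$. Its transform is a Fresnel integral times an Airy integral, and $5/3=2(\frac12+\frac13)$.

By (14), the convergence to $j$ is locally uniform off $q=0$ and is dominated by $C|q|^{-1/6}$. Hence

$$K^{-1/6}W(\tau,q/K)\to\mathcal W(\tau,q),\qquad\hat{\mathcal W}(\tau,\xi)=M(\tau,\kappa\xi)\,\hat j(\xi),$$

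locally uniformly for $\tau>0$ and $q\ne0$. If $\kappa=0$, then $\mathcal W=j/2$. If $\kappa>0$, the $q$-derivatives converge as well.

*Velocity increments.* The function $d=|p|/\ell^3$ is Lipschitz and satisfies $d\lesssim\ell^3$. For a small plane vector $\mathbf r$, (19) implies

$$|\tilde w(\mathbf x+\mathbf r)-\tilde w(\mathbf x)|^2\lesssim Q(\mathbf x)+Q(\mathbf x+\mathbf r),\qquad Q=|p|^{-1/3}\min(1,|\mathbf r|/d)^2. \tag{22}$$

Indeed, if $d(\mathbf x)$ exceeds a large multiple of $|\mathbf r|$, then $d$, $\ell$ and $|p|$ vary by bounded factors along the segment, and the gradient bound applies. Otherwise $d\lesssim|\mathbf r|$ at both ends, and the bound on $|\tilde w|$ applies.

By (10), the integral of $Q$ over $\ell\asymp l$ is $O(l|\mathbf r|^{2/3})$. Thus, for fixed $l_0$ and small $\mathbf r$, the region $\ell<l_0$ contributes $O(l_0|\mathbf r|^{2/3})$ to the integral of the squared increment. Points at a fixed distance from $\mathcal C$ contribute $O(|\mathbf r|^2)$.

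In the remaining region, use the arclength $s$ and the normal distance $n/K$, with unit normal $\mathbf N=\nabla p/|\nabla p|$. Then $Kp\to|v(s)|n$ and $\theta\to\tau(s)$. Take $\mathbf r=\mathbf t/K$ with $\mathbf t$ fixed. We have $K^{-1/3}Q\lesssim\min(|n|^{-1/3},|n|^{-7/3})$, so (22) makes the rescaled integrands uniformly integrable, with uniformly small tails.

We may therefore pass to the limit and then let $l_0\to0$. By (20) we may also replace $\tilde w$ by $w_\nu$. The result is

$$K^{2/3}\big\langle|w_\nu(\cdot+\mathbf t/K)-w_\nu|^2\big\rangle\to\frac1{|\mathbb T|}\int_{\mathcal C}\int_{\mathbb R}\big|\mathcal W(\tau,|v|(n+\mathbf t\cdot\mathbf N))-\mathcal W(\tau,|v|n)\big|^2dn\,ds. \tag{23}$$

For $\kappa=0$ the right side is homogeneous of degree $2/3$ in $\mathbf t$. The horizontal velocity contributes only $O(|\mathbf r|^2)$, so this is the 2/3 law.

*Dissipation.* Take $K=\nu^{-1/2}$. By (19) and (10),

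$$\nu\int_{\ell<l_0}|\nabla\tilde w|^2\lesssim\nu\sum_{l\lesssim l_0}l^5(\nu l^5)^{-2/3}+\nu\alpha^{-3}\lesssim\nu^{1/3}l_0^{5/3}+\nu^{4/7}.$$

Points at a fixed distance from $\mathcal C$ contribute $O(\nu)$. In the remaining region, $K^{-7/6}\nabla\tilde w$ converges to $\mathbf N\,\partial_n[\mathcal W(\tau,|v|n)]$ and is bounded by $C(1+|n|)^{-7/6}$.

Now use (20), and note that the horizontal flow dissipates $O(\nu)$. We obtain

$$\nu^{-1/3}\epsilon_\nu\to\frac1{|\mathbb T|}\int_{\mathcal C}\int_{\mathbb R}\big|\partial_n[\mathcal W(\tau,|v|n)]\big|^2dn\,ds .$$

Plancherel's theorem and (21) turn this into (6).

*The spectrum.* Return to a general $\kappa$. Let $\sigma_K$ be the measure with mass $K^{2/3}|\hat w_\nu(k)|^2$ at $k/K$. Let $\sigma$ be the image, under $(\xi,s)\mapsto\xi\mathbf N(s)$, of the measure

$$\frac{\Gamma(1/3)^2\mu_0^2h(P)^2}{6|\mathbb T|}\,|v|^{-1/3}|\xi|^{-5/3}M(\tau,\kappa\xi/|v|)^2\,d\xi\,ds$$

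on $\mathbb R\times\mathcal C$. By Plancherel's theorem and (21), the limit (23) says that

$$\int(1-\cos k\cdot\mathbf t)\,d\sigma_K\to\int(1-\cos k\cdot\mathbf t)\,d\sigma\qquad\text{for every }\mathbf t .$$

These are symmetric measures that integrate $\min(1,|k|^2)$. For such measures, this convergence implies $\sigma_K(A)\to\sigma(A)$ whenever $A$ is bounded away from the origin and $\sigma(\partial A)=0$. This is Lévy's continuity theorem combined with the convergence theorem for Lévy measures [14, Theorem 8.7].

Take $A=\{|k|>1\}$. Since $v_\nu$ has no modes above $\sqrt\lambda$,

$$K^{2/3}\mathcal E_\nu(K)\to\tfrac12\sigma(A)=\int_1^\infty\xi^{-5/3}F(\kappa\xi)\,d\xi .$$

If instead $K\sqrt\nu\to\infty$, then

$$K^{2/3}\mathcal E_\nu(K)\le K^{-4/3}\epsilon_\nu/(2\nu)\lesssim(K\sqrt\nu)^{-4/3}\to0,$$

and the rescaled integral in (5) also tends to zero. Every sequence with $K\to\infty$ has a subsequence of one of these two kinds. This proves (5).

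*Flux and the 4/5 law.* The energy bound and (5) give $\mathcal E_\nu(K)\lesssim K^{-2/3}$ for all $K>0$. For $K$ above the forcing wave numbers, test (1) against $u_\nu^{>K}$. This gives

$$\epsilon_\nu-\Pi_\nu(K)=\nu\sum_{|k|\le K}|k|^2|\hat u_\nu(k)|^2\lesssim\nu K^{4/3}.$$

With (6), this is the first part of (7).

For the second part we follow the usual route through the Kármán–Howarth equation. That it can work when $\epsilon_\nu\to0$ was emphasized in [15]. Random translations, rotations and reflections of $(u_\nu,f)$ form a steady homogeneous isotropic ensemble of smooth solutions. For such an ensemble the forced Kármán–Howarth equation is the exact identity

$$S_3(r)=6\nu S_2'(r)-\frac{12}{r^4}\int_0^r t^4C_f(t)\,dt,$$

where $C_f$ is the longitudinal correlation of force and velocity. With $\Phi(t)=3(\sin t-t\cos t)/t^3$,

$$C_f(r)=\frac13\sum_k\operatorname{Re}(\hat f\cdot\hat u_\nu^*)\,\Phi(|k|r),\qquad S_2(r)=\frac23\sum_k|\hat u_\nu|^2\big(1-\Phi(|k|r)\big).$$

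The horizontal and vertical forces each occupy one shell. Their rates of work are nonnegative and sum to $\epsilon_\nu$. Hence $C_f=\frac13\epsilon_\nu(1+O(r^2))$. Since $|t\Phi'(t)|\lesssim\min(t^2,1)$, the bound on $\mathcal E_\nu$ gives $|S_2'|\lesssim r^{-1/3}$. Substituting these estimates and using (6) completes (7), and with it the proof of the theorem. ∎

The spectrum can also be put in Kolmogorov's similarity form, at the price of a force that depends on $\nu$. Replace $h$ by $\nu^{1/3}h$. By linearity of (3), the total dissipation becomes $\epsilon\sim A_0\nu$, where

$$A_0=\langle|\nabla v|^2\rangle+2\int_0^\infty\kappa^{1/3}F\,d\kappa.$$

With $\eta=(\nu^3/\epsilon)^{1/4}$, the band-averaged spectrum is then asymptotic to $\epsilon^{2/3}k^{-5/3}A_0^{-2/3}F(A_0^{1/4}k\eta)$ as $k\to\infty$ with $k\eta$ bounded.

## 7. Conclusions

A fixed large-scale force, such as the one given by (2) and (8), sustains exact Navier–Stokes flows with a $-5/3$ range that widens without limit as $\nu\to0$. Formula (5) covers the inertial and dissipation ranges together, and (4) gives both the constant and the viscous cutoff. Tsugé's closure, assumed singularity and adjustable shape parameter are all removed. The ridge is produced by the equation, and its exponent is the same for every force satisfying (C).

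The result does not derive Kolmogorov's theory for developed turbulence. The flows are steady and independent of $z$, and their mean speed is critical. Stability has been shown only for the example (8), within its symmetry class. The constant $F(0)$ depends on the force. The dissipation tends to zero like $\nu^{1/3}$, so the inertial range ends at $k\sim\nu^{-1/2}$. Whether a fixed smooth force can sustain a $-5/3$ range up to $k\sim\nu^{-3/4}$ is not settled here.

## References

1. A. N. Kolmogorov, Dokl. Akad. Nauk SSSR **30** (1941) 301; **32** (1941) 16.
2. S. Tsugé, *The Kolmogorov turbulence theory in the light of six-dimensional Navier-Stokes' equation*, arXiv preprint (March 2003).
3. T. von Kármán and L. Howarth, Proc. R. Soc. A **164** (1938) 192.
4. G. P. Galdi, *An Introduction to the Mathematical Theory of the Navier–Stokes Equations: Steady-State Problems*, 2nd ed., Springer (2011).
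5. T. S. Lundgren, Phys. Fluids **25** (1982) 2193.
6. P. Constantin, arXiv:math/0003235; A. Biryuk and W. Craig, arXiv:0807.4505.
7. C. Bardos and E. S. Titi, arXiv:math/0703406; for unforced flows, F. Vigneron, arXiv:1003.3349.
8. T. D. Drivas, *Mathematical Theorems on Turbulence*, arXiv:2601.09619.
9. E. Bruè and C. De Lellis, arXiv:2207.06301; A. Cheskidov, arXiv:2311.04182; A. Cheskidov and Q. Peng, arXiv:2512.24568.
10. J. Bedrossian, A. Blumenthal and S. Punshon-Smith, Comm. Pure Appl. Math. **75** (2022) 1237; K. L. Liss and J. C. Mattingly, arXiv:2603.08904.
11. M. A. Zaks, A. S. Pikovsky and J. Kurths, Phys. Rev. Lett. **77** (1996) 4338; M. A. Zaks and A. Nepomnyashchy, arXiv:2510.00198.
12. C. Marchioro, Comm. Math. Phys. **105** (1986) 99.
13. S. Childress, Phys. Earth Planet. Inter. **20** (1979) 172; see also A. Novikov, G. Papanicolaou and L. Ryzhik, Comm. Pure Appl. Math. **58** (2005) 867.
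14. K. Sato, *Lévy Processes and Infinitely Divisible Distributions*, Cambridge University Press (1999).
15. J. Bedrossian, M. Coti Zelati, S. Punshon-Smith and F. Weber, Comm. Math. Phys. **367** (2019) 1045.
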